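\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mind}{\mathcal{M}^{\mathrm{ind}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
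\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Moduli of products of stable varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Ho, Patakfalvi and Schnell proved that the product map between moduli stacks of stable varieties is finite \'etale in characteristic $0$. We extend their theorem to $\Spec \Z$. We show that (a) the product map is always finite and unramified, so a product has stable or good reduction exactly when its factors do; (b) it is \'etale precisely where an explicit cohomology group vanishes, and this fails for threefolds in every positive characteristic; and (c) for ordinary factors, all deformations of the product are given by a formula of Serre--Tate type. The proofs use neither resolution of singularities nor the minimal model program.
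\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Stable varieties compactify the moduli of canonically polarized manifolds, and products provide some of the few components of their moduli stack that are understood in all dimensions. Extending work of van Opstall on curves \cite{vO}, Bhatt, Ho, Patakfalvi and Schnell showed that in characteristic $0$ the map $(X,Y) \mapsto X \times Y$ is finite \'etale \cite[Theorem 1.1]{BHPS}. They also computed its degree when $X$ and $Y$ are smooth. Later variants treat fibrations \cite{Pat} and Fano varieties \cite{Pap}, again in characteristic $0$.

The argument of \cite{BHPS} depends on the characteristic in three ways. Finiteness is deduced from properness of the moduli stack, which fails in characteristic $p$ \cite{Kol3folds}. \'Etaleness is deduced from a result on flat deformations \cite[Theorem 3.3]{BHPS} that holds over any field but assumes that there are no vector fields; in characteristic $p$, varieties of general type can have them \cite{Lang}. Finally, the canonical covering stacks used there are no longer Deligne--Mumford when $p$ divides the index.

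In this paper we remove the hypothesis on the characteristic. Let $\Mbar$ be the stack over $\Z$ of stable families of all dimensions, defined in \S\ref{sec:definitions}. Over $\Q$ it is the stack studied in \cite{BHPS}, and over $\Z$ it contains all smooth canonically polarized families. We do not need to know whether it is algebraic. For varieties $X$ and $Y$ over an algebraically closed field, put
\[ N(X,Y) = \big(H^0(X,T_X) \otimes H^1(Y,\cO_Y)\big) \oplus \big(H^1(X,\cO_X) \otimes H^0(Y,T_Y)\big). \]

\begin{theorem}
\label{thm:main}
Fiber products define a morphism $\Prod: \Mbar \times \Mbar \to \Mbar$ over $\Z$, which is representable, finite and unramified. At a geometric point $(X,Y)$ the cokernel of its tangent map is $N(X,Y)$, and $\Prod$ is \'etale at $(X,Y)$ if and only if $N(X,Y) = 0$.
\end{theorem}

Over $\Q$ the group $N(X,Y)$ always vanishes, and we recover \cite[Theorem 1.1]{BHPS} without using properness of the moduli stack. Finiteness has the following arithmetic consequence.

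\begin{corollary}
\label{cor:reduction}
Let $S$ be a normal integral scheme, and let $X$ and $Y$ be stable varieties over its function field. Every stable family over $S$ with generic fiber $X \times Y$ is the product of stable families with generic fibers $X$ and $Y$. In particular, $X \times Y$ has a stable (resp.\ smooth canonically polarized) model over $S$ if and only if both $X$ and $Y$ do.
\end{corollary}

Call a stable variety of positive dimension \emph{indecomposable} if it is not a product of two varieties of positive dimension, and let $\Mind \subset \Mbar$ parametrize families with indecomposable geometric fibers. The global picture is as follows.

\begin{theorem}
\label{thm:global}
The substack $\Mind$ is open. The product maps $[(\Mind)^r/\mathfrak{S}_r] \to \Mbar$, for $r \geq 0$, are locally closed immersions whose images partition $\Mbar$, and $r$ is upper semicontinuous. Over $\Q$ these immersions are open and closed.
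\end{theorem}

The last sentence contains \cite[Theorem 1.2]{BHPS} without its smoothness hypothesis. It has no analogue at any prime:

\begin{theorem}
\label{thm:examples}
Let $k$ be an algebraically closed field of characteristic $p > 0$. Over each of the rings $k[[s]]$ and $W(k)[\zeta_p]$ there is a stable family of threefolds whose closed fiber is a product of a surface and a curve, and whose geometric generic fiber is smooth and indecomposable. Over $k[[s]]$ the whole family can be taken smooth.
\end{theorem}

Dimension $3$ is the smallest possible, by Theorem \ref{thm:main}, because stable curves have no vector fields.

It remains to describe the deformations that are not products. Let $X$ be a proper connected reduced scheme over an algebraically closed field $k$ of characteristic $p$. We call $X$ \emph{ordinary} if Frobenius is injective on $H^1(X,\cO_X)$; no condition is imposed in other degrees. Let $\Pi_X$ be the maximal pro-$p$ quotient of the \'etale fundamental group of $X$. For a profinite group $\Pi$ and an artinian local ring $A$ with residue field $k$, let $\Def_X^\Pi(A)$ be the groupoid of flat deformations of $X$ over $A$ equipped with an action of $\Pi$ that has open kernel and is trivial on the closed fiber.

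\begin{theorem}
\label{thm:ST}
If $X$ and $Y$ are ordinary, there is a natural equivalence
\[ \Def_X^{\Pi_Y} \times \Def_Y^{\Pi_X} \simeq \Def_{X \times Y}. \]
If $X$ and $Y$ are stable, a deformation of $X \times Y$ is stable if and only if the corresponding deformations of $X$ and $Y$ are.
\end{theorem}

There is no hypothesis on vector fields here. For two ordinary elliptic curves, the two actions supply the two parameters that product deformations miss, as the off-diagonal Serre--Tate coordinates do \cite{Katz}.

Say that a variety is \emph{isogenous to a product} if it is the quotient of a product of two projective schemes of positive dimension by a free diagonal action of a finite group scheme.

\begin{theorem}
\label{thm:isogeny}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic $p$. Let $\cZ$ be a stable family over $R$ with closed fiber $X \times Y$, where $\dim X, \dim Y > 0$.
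\begin{enumerate}
\item If one of the two factors is ordinary or has no nonzero vector field, then the geometric generic fiber of $\cZ$ is isogenous to a product, with factors of dimensions $\dim X$ and $\dim Y$.
\item If both factors are ordinary, then $\cZ$ is the quotient of a product of two stable families by a free diagonal action of a finite $p$-group.
\item If both factors are ordinary and $R$ has mixed characteristic, with absolute ramification index $e < p-1$, then the decomposition $X \times Y$ extends to $\cZ$. This fails for $e = p-1$.
\end{enumerate}
\end{theorem}

We do not know whether (1) holds in the remaining case, where both factors have vector fields and neither is ordinary. That case cannot occur in dimension at most $3$.

\subsection*{Comments on proofs}
A decomposition $Z = X \times Y$ is determined by the involution of $Z \times Z$ that exchanges the two $Y$-coordinates. Hence the fibers of $\Prod$ embed in automorphism schemes, and finiteness follows from \emph{separatedness} of the moduli problem, in the manner of Matsusaka and Mumford \cite{MM}. Encoding a decomposition by a binary operation is an old device of universal algebra \cite{CJT}.

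The local theory uses the classical obstruction to deforming a fibration along with its total space \cite{Hor,BHPS}. For an ordinary factor this obstruction dies on an \'etale cover. Theorem \ref{thm:ST} may be compared with the splitting of the Kodaira--Spencer algebra of a product of K\"ahler manifolds; see \cite{Man}. The uniqueness of factorization over a field (Lemma \ref{lem:count}) is a rigidity argument in the tradition of Fujita \cite{Fuj} and Horst \cite{Horst}, and we claim no novelty for it. The examples use surfaces of the type found by Raynaud and Lang \cite{Ray,Lang}, and a variation of $\alpha_p$-quotients as in Moret-Bailly's pencil \cite{MB}.

\subsection*{Organization of the paper}
In \S\ref{sec:stable} we construct $\Prod$ and prove that it is finite. Theorems \ref{thm:main} and \ref{thm:ST} are proved in \S\ref{sec:local}, and Theorems \ref{thm:global}, \ref{thm:isogeny} and \ref{thm:examples} in \S\ref{sec:global}.

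\subsection*{Notation}
All schemes are noetherian, and $k$ is an algebraically closed field of any characteristic. Artinian local rings have residue field $k$ but need not contain a field. We write $T_X$ for the sheaf of derivations of $\cO_X$. A coherent sheaf is $S_2$ if its depth at each point $x$ is at least $\min(2,\dim \cO_x)$.

\section{Stable families and finiteness of the product map}
\label{sec:stable}

\subsection{Definitions}
\label{sec:definitions}

Let $X \to S$ be flat of finite type, and let $j: U \to X$ be an open subset whose complement has codimension at least $2$ in every fiber. If a coherent sheaf $\mathcal{F}$ is flat over $S$ and $S_2$ on the fibers, it has depth at least $2$ along $X \setminus U$, so
\begin{equation}
\label{eq:hull}
\mathcal{F} = j_* j^* \mathcal{F}.
\end{equation}

\begin{definition}[cf.\ \cite{AH}]
A flat separated morphism $X \to S$ of finite type is a \emph{Koll\'ar family} if:
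\begin{enumerate}
\item its geometric fibers are reduced, $S_2$, and Gorenstein in codimension $1$;
\item with $j: U \to X$ the relative Gorenstein locus, the sheaf $\omega^{[m]}_{X/S} = j_* \omega_{U/S}^{\otimes m}$ is coherent, $S$-flat and $S_2$ on the fibers for all $m \in \Z$, and is invertible for some $m > 0$.
\end{enumerate}
\end{definition}

By \eqref{eq:hull}, the sheaves $\omega^{[m]}_{X/S}$ then commute with base change.

Let $R$ be an excellent discrete valuation ring with uniformizer $\pi$, or a field, in which case we put $\pi = 1$. Let $X$ be a Koll\'ar family over $R$. A \emph{divisor over $X$} is a prime divisor $E$ on a normal integral scheme $W$ with a birational morphism of finite type to an irreducible component of $X$. Since $W$ is regular at the generic point of $E$, the sheaf $\omega_{W/R}$ is invertible there. A rational section $s$ of $\omega^{[m]}_{X/R}$ gives one of $\omega_{W/R}^{\otimes m}$, and we set
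\[ \wt_E(s) = \ord_E(s) + m\big(1 - \ord_E(\pi)\big). \]
This is a variant of the weight of \cite{MN}. If $m>0$ and $s$ generates $\omega^{[m]}_{X/R}$ at the center of $E$, then $\wt_E(s)/m$ is the log discrepancy of $E$ for the pair $(X,\operatorname{div} \pi)$. The pair is \emph{semi-log canonical} if all these numbers are nonnegative.

\begin{definition}
A Koll\'ar family $X \to S$ is \emph{locally stable} if $(X_R,\operatorname{div}\pi)$ is semi-log canonical for every morphism $\Spec R \to S$ with $R$ as above. It is \emph{stable} if it is also proper, its geometric fibers are nonempty and connected, and some $\omega^{[m]}_{X/S}$ with $m>0$ is a relatively ample line bundle. We write $\Mbar(S)$ for the groupoid of stable families over $S$.
\end{definition}

Testing on discrete valuation rings follows Koll\'ar \cite[Chapters 2 and 3]{KolBook}. In characteristic $0$, inversion of adjunction shows that it suffices to test the fibers, so the definition agrees with that of \cite{BHPS}. In every characteristic, smooth morphisms and families of nodal curves are locally stable. Local stability is local on $X$, and over an artinian local ring it depends only on the closed fiber. We allow relative dimension $0$, so a point is a stable variety.

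\subsection{Stability of products and of factors}

\begin{lemma}
\label{lem:compose}
Let $f: Z \to Y$ and $g: Y \to S$ be flat, separated and of finite type.
\begin{enumerate}
\item If $f$ and $g$ are Koll\'ar families (resp.\ locally stable), so is $gf$, and $\omega^{[m]}_{Z/S} = \omega^{[m]}_{Z/Y} \otimes f^*\omega^{[m]}_{Y/S}$.
\item If $f$ is smooth and surjective and $gf$ is a Koll\'ar family (resp.\ locally stable), so is $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Depth and dimension are additive along flat local homomorphisms, and the Gorenstein property ascends when the fiber is Gorenstein. Thus the geometric fibers of $gf$ have the required properties, and $\omega^{[m]}_{Z/Y} \otimes f^*\omega^{[m]}_{Y/S}$ is $S_2$ on them. This sheaf is $S$-flat and agrees with $\omega_{Z/S}^{\otimes m}$ on the Gorenstein locus. The formula follows from \eqref{eq:hull}.

For local stability we may assume $S = \Spec R$. Let $E \subset W$ be a divisor over $Z$. Then $W$ dominates a component $Y_1$ of $Y$, with function field $L$, say with relative dimension $n$. For $m>0$ sufficiently divisible, choose generators $s$ of $\omega^{[m]}_{Z/Y}$ and $t$ of $\omega^{[m]}_{Y/R}$ at the centers of $E$. If $\ord_E$ is trivial on $L$, then $E$ is a divisor over $Z_L$, and $\wt_E(s \otimes t)$ equals the weight of $s$ computed over $L$. This is nonnegative.

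Otherwise $\ord_E|_L = c\, w$, with $c > 0$ and $w$ a normalized discrete valuation centered at some $y \in Y_1$. By Zariski's criterion \cite[Lemma 2.22]{KolSing}, one has $\trdeg(\kappa(w)/\kappa(y)) \leq \dim \cO_{Y_1,y} - 1$, with equality if and only if $w = \ord_F$ for a divisor $F$ over $Y$. Equality holds here, because the dimension formula gives $\trdeg(\kappa(E)/\kappa(y)) = \dim \cO_{Y_1,y} + n - 1$, while $\trdeg(\kappa(E)/\kappa(w)) \leq n$.

Let $Y'$ be a normal model containing $F$, and let $T$ be the spectrum of its local ring at $F$. After shrinking $W$, it maps to $Y'$, and $E$ is a divisor over $Z_T$. Along $E$ we have $\omega_{W/R} = \omega_{W/Y'} \otimes \omega_{Y'/R}$. Writing $\wt^T$ for weights over $T$, we get
\begin{align*}
\wt_E(s \otimes t) &= \big(\ord_E(s_T) + m(1-c)\big) + c\big(\ord_F(t) + m(1 - \ord_F(\pi))\big) \\
&= \wt^T_E(s_T) + c \wt_F(t).
\end{align*}
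The first term is nonnegative because $f$ is locally stable, and the second because $g$ is.

(2) The conditions on the fibers descend along $f$. Flat base change gives $\omega^{[m]}_{Z/S} = \omega_{Z/Y}^{\otimes m} \otimes f^*\omega^{[m]}_{Y/S}$, so the conditions on these sheaves descend too. Finally, let $S=\Spec R$ and let $F \subset Y'$ be a divisor over $Y$. Any component of its preimage in the normal scheme $Y' \times_Y Z$ is a divisor over $Z$ with the same log discrepancy.
\end{proof}

\begin{proposition}
\label{prop:product}
Let $X$ and $Y$ be flat and proper over $S$, with nonempty geometrically reduced fibers. Then $X \times_S Y$ is stable if and only if $X$ and $Y$ are.
\end{proposition}

\begin{proof}
If $X$ and $Y$ are locally stable, apply Lemma \ref{lem:compose}(1) to $X \times_S Y \to Y \to S$. Conversely, the smooth locus $X^{\mathrm{sm}}$ surjects onto $S$, so Lemma \ref{lem:compose}(2) applies to $X^{\mathrm{sm}} \times_S Y \to Y$, and likewise with the factors exchanged. In either case $\omega^{[m]}_{X \times_S Y/S} = \omega^{[m]}_{X/S} \boxtimes \omega^{[m]}_{Y/S}$. Hence ampleness holds for the product exactly when it holds for both factors, and the same is true of connectedness.
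\end{proof}

In particular, $\Prod$ is well defined.

\subsection{Automorphisms}

\begin{lemma}
\label{lem:aut}
The automorphism scheme of a stable family $X \to S$ is finite over $S$.
\end{lemma}

\begin{proof}
Locally on $S$ it is the stabilizer in some $\PGL_N$ of a pluricanonically embedded copy of $X$, so it is affine and of finite type. By the valuative criterion, it suffices to show that if $S = \Spec R$ for a complete discrete valuation ring $R$ with fraction field $K$, then every automorphism of $X_K$ extends to $X$.

We claim that, for $m>0$ sufficiently divisible,
\[ H^0(X,\omega^{[m]}_{X/R}) = \{ s \in H^0(X_K,\omega^{[m]}_{X_K}) : \wt_E(s) \geq 0 \text{ whenever } \ord_E(\pi) > 0 \}. \]
The inclusion $\subset$ is local stability. A section outside the left side has the form $\pi^{-a}s'$, with $a > 0$ and $s'$ regular and not divisible by $\pi$. The closed fiber is reduced, so $s'$ is nonzero on one of its components $E$, and $\wt_E(\pi^{-a}s') = -a$. This proves the claim.

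Since $X$ is proper, every valuation of a function field of $X_K$ that dominates $R$ has a center on $X$. So the right side depends only on $X_K$ and $R$. An automorphism of $X_K$ therefore preserves $\bigoplus_{i \geq 0} H^0(X,\omega^{[im]}_{X/R})$, and acts on its Proj, which is $X$.
\end{proof}

\subsection{The scheme of splittings}

For a stable family $Z \to S$, let $\Split(Z/S)$ be the pullback of $\Prod$ along $S \to \Mbar$. Its $T$-points are the \emph{splittings} of $Z_T$, that is, pairs of stable families $X, Y$ over $T$ with an isomorphism $Z_T \simeq X \times_T Y$.

\begin{proposition}
\label{prop:split}
$\Split(Z/S)$ is represented by a closed subscheme of $\Aut_S(Z \times_S Z)$. In particular, it is finite over $S$.
\end{proposition}

\begin{proof}
A splitting defines an operation $Z \times_S Z \to Z$ by $(x,y) * (x',y') = (x,y')$. It satisfies
\begin{equation}
\label{eq:band}
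z * z = z, \qquad (z * z') * z'' = z * z'' = z * (z' * z'').
\end{equation}
The projections are faithfully flat. They identify $X$ and $Y$ with the quotients of $Z$ by the equivalence relations $z * z' = z'$ and $z * z' = z$, respectively. Thus the operation determines the splitting up to unique isomorphism.

Conversely, let $*$ satisfy \eqref{eq:band}. \'Etale locally on $S$ there is a section $o$ of $Z$. Define closed subschemes
\[ X = \{z : z * o = z\}, \qquad Y = \{z : o * z = z\}. \]
By \eqref{eq:band}, the maps $z \mapsto (z * o, o * z)$ and $(x,y) \mapsto x * y$ are inverse isomorphisms between $Z$ and $X \times_S Y$, and the operation attached to this decomposition is $*$. Being retracts of $Z$, the schemes $X$ and $Y$ are flat with geometrically reduced fibers. By Proposition \ref{prop:product} they are stable. They descend to $S$, since they are unique up to unique isomorphism and canonically polarized.

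All of this holds after any base change, so splittings are the same as operations satisfying \eqref{eq:band}. For such an operation, put
\[ \sigma(z,z') = (z * z',\, z' * z). \]
Then \eqref{eq:band} gives $\sigma^2 = \id$. In this way the operations correspond bijectively to the automorphisms $\sigma$ of $Z \times_S Z$ that commute with the exchange of the two factors and for which $\pr_1 \circ \sigma$ satisfies \eqref{eq:band}. These conditions are equalities of morphisms between flat projective $S$-schemes, so they define a closed subscheme. Finally, $Z \times_S Z$ is stable by Proposition \ref{prop:product}, and Lemma \ref{lem:aut} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduction}]
A generic section of a finite scheme over a normal integral scheme extends to a section. Apply this to $\Split(Z/S)$, and note that a product of flat surjective families is smooth if and only if both factors are.
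\end{proof}

\section{The local theory}
\label{sec:local}

Throughout this section, $X$ and $Y$ are proper connected reduced $k$-schemes, $Z = X \times Y$, and $A$ is an artinian local ring.

\subsection{Deformations of a projection}

Given a flat deformation $\cZ$ of $Z$ over $A$, we say that $\pr_Y$ \emph{deforms} if it extends to an $A$-morphism from $\cZ$ to some flat deformation $\cY$ of $Y$.

\begin{lemma}
\label{lem:obstruction}
Let $\cZ$ be a flat deformation of $Z$ over $A$.
\begin{enumerate}
\item A deformation $\cZ \to \cY$ of $\pr_Y$ is flat, and is unique up to unique isomorphism. If both projections deform, then $\cZ = \cX \times_A \cY$.
\item Let $I \subset A$ be an ideal killed by the maximal ideal, and suppose that $\pr_Y$ deforms over $A/I$. There is a class
\[ \delta \in H^1(X,\cO_X) \otimes H^0(Y,T_Y) \otimes I \]
that vanishes if and only if $\pr_Y$ deforms over $A$. It is functorial in $(A,I)$ and compatible with pullback along connected finite \'etale covers of $X$.
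\end{enumerate}
\end{lemma}

\begin{proof}
We also regard $\pr_Y$ as a continuous map $|\cZ| \to |Y|$.

(1) The morphism $\cZ \to \cY$ is flat by the fibral criterion. It is proper with geometrically connected and reduced fibers, so $\cO_{\cY} = \pr_{Y*}\cO_{\cZ}$. This gives uniqueness. The map $\cZ \to \cX \times_A \cY$ is a morphism of flat $A$-schemes that is an isomorphism on closed fibers, hence an isomorphism.

(2) Let $\overline{\cZ} \to \overline{\cY}$ be the deformation over $A/I$. Pushing forward $0 \to \cO_Z \otimes I \to \cO_{\cZ} \to \cO_{\overline{\cZ}} \to 0$ gives
\[ 0 \to \cO_Y \otimes I \to \pr_{Y*}\cO_{\cZ} \to \cO_{\overline{\cY}} \xrightarrow{\ \delta\ } H^1(X,\cO_X) \otimes \cO_Y \otimes I. \]
If $g_a$ are local lifts to $\cZ$ of a function $g$, then $\delta(g)$ is the class of the cocycle $g_a - g_b$. So $\delta$ is an $A$-linear derivation. Its target is killed by the maximal ideal of $A$, so it factors through a $k$-linear derivation of $\cO_Y$. This is the required class, and the compatibilities are clear from the cocycle.

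If $\delta = 0$, then $\pr_{Y*}\cO_{\cZ}$ is a square-zero extension of $\cO_{\overline{\cY}}$ whose kernel is identified with $\cO_Y \otimes I$ by multiplication. It is therefore the structure sheaf of a flat deformation of $Y$, to which $\cZ$ maps. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map is representable and finite by Proposition \ref{prop:split}. By Lemma \ref{lem:obstruction}(1), a splitting has at most one extension to a given infinitesimal deformation, so $\Prod$ is unramified.

Let $X$ and $Y$ be stable. For $A = k[\epsilon]$, the classes $\delta$ of the two projections define a linear map from the tangent space of $\Mbar$ at $Z$ to $N(X,Y)$. By Lemma \ref{lem:obstruction} and Proposition \ref{prop:product}, its kernel is the image of the tangent map of $\Prod$. We check that it is surjective. Locally trivial deformations are stable, and are classified by $H^1(Z,T_Z)$. Since $T_Z = \pr_X^*T_X \oplus \pr_Y^*T_Y$, the K\"unneth formula gives
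\[ H^1(Z,T_Z) = H^1(X,T_X) \oplus H^1(Y,T_Y) \oplus N(X,Y). \]
For the deformation defined by a cocycle $\theta_{ab}$, the class $\delta(g)$ is represented by $\pm\theta_{ab}(g)$. So on $H^1(Z,T_Z)$ our map is, up to sign, the projection onto $N(X,Y)$.

If $N(X,Y) \neq 0$, the splitting fails to extend to some stable family over $k[\epsilon]$, so $\Prod$ is not \'etale at $(X,Y)$. If $N(X,Y) = 0$, induction on the length of $A$ shows that every flat deformation of $Z$ is a product. When the deformation is stable, so are its factors, by Proposition \ref{prop:product}. The infinitesimal criterion now shows that $\Split(\cZ/S) \to S$ is \'etale at every geometric point representing $(X,Y)$, for every stable family $\cZ \to S$.
\end{proof}

In characteristic $0$, finite group schemes are reduced, so Lemma \ref{lem:aut} gives $H^0(X,T_X) = 0$ for stable $X$. Thus $\Prod$ is finite \'etale over $\Q$.

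\subsection{Ordinary factors}

Assume that $k$ has characteristic $p > 0$. A finite quotient $P$ of $\Pi_X$ defines a connected \'etale Galois cover $X_P \to X$. \'Etale covers, and morphisms between them, lift uniquely to infinitesimal deformations. We write $\cX_P$, $\cZ_P$ and $\cZ_{P,Q}$ for the lifts of $X_P$, $X_P \times Y$ and $X_P \times Y_Q$, where $Q$ is a finite quotient of $\Pi_Y$.

\begin{lemma}
\label{lem:kill}
Suppose that $X$ is ordinary, and let $\cZ$ be a flat deformation of $Z$ over $A$. For all sufficiently large $P$, the projection $X_P \times Y \to Y$ deforms to a morphism $\cZ_P \to \cY$. This morphism is equivariant for a unique action of $P$ on $\cY$, and the resulting object of $\Def_Y^{\Pi_X}(A)$ does not depend on $P$.
\end{lemma}

\begin{proof}
A finite dimensional $k$-vector space with a $p$-linear endomorphism splits functorially into a part where the endomorphism is bijective and a part where it is nilpotent. Consider the Frobenius equivariant exact sequence
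\[ H^1(X,\cO_X) \to H^1(X_P,\cO_{X_P})^P \to H^2(P,k) = H^2(P,\F_p) \otimes k. \]
The outer terms have no nilpotent part, so neither does the middle one. A nonzero representation of a $p$-group over $k$ has nonzero invariants. Hence $H^1(X_P,\cO_{X_P})$ has no nilpotent part either. By Artin--Schreier theory it equals $H^1_{\text{\'et}}(X_P,\F_p) \otimes k$, so it maps to zero in $H^1(X_{P'},\cO_{X_{P'}})$ for some larger $P'$.

The obstruction of Lemma \ref{lem:obstruction}(2) can therefore always be killed by enlarging $P$. The first assertion follows by induction on the length of $A$. The others follow from the uniqueness in Lemma \ref{lem:obstruction}(1).
\end{proof}

\begin{proof}[Pro of of Theorem \ref{thm:ST}]
Let $(\cX,\rho) \in \Def_X^{\Pi_Y}(A)$ and $(\cY,\tau) \in \Def_Y^{\Pi_X}(A)$. Choose finite quotients $Q$ and $P$ through which $\rho$ and $\tau$ factor. Each $\rho(\gamma)$ lifts uniquely to an automorphism of $\cX_P$ that is the identity on $X_P$. By uniqueness, these lifts define an action of $Q$ commuting with the deck transformations. Thus $P \times Q$ acts on $\cX_P$, and similarly on $\cY_Q$. The diagonal action on the product is free, because it is free on the closed fiber. The quotient
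\begin{equation}
\label{eq:twist}
\cZ = (\cX_P \times_A \cY_Q)/(P \times Q)
\end{equation}
is a flat deformation of $Z$, independent of the choice of $P$ and $Q$.

In the other direction, apply Lemma \ref{lem:kill} to both projections. If $\cZ$ is given by \eqref{eq:twist}, this recovers the original data. Indeed, the map $\cZ_P = (\cX_P \times_A \cY_Q)/Q \to \cY_Q/Q = \cY$ is a $P$-equivariant deformation of the projection, and similarly for $\cX$.

Now start with any $\cZ$, and let $(\cX,\rho)$ and $(\cY,\tau)$ be given by Lemma \ref{lem:kill}. The morphism $\cZ_{P,Q} \to \cX \times_A \cY$ is \'etale, since both sides are flat over $A$ and it is \'etale on closed fibers. Uniqueness of lifts identifies $\cZ_{P,Q}$ with $\cX_P \times_A \cY_Q$. The deck action and the diagonal action of $(\gamma,\gamma') \in P \times Q$ agree on the closed fiber, and both cover $\rho(\gamma') \times \tau(\gamma)$. So they are equal, and \eqref{eq:twist} holds.

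Both constructions are functorial, which proves the equivalence. The assertion about stability follows from \eqref{eq:twist}, Lemma \ref{lem:compose} and Proposition \ref{prop:product}.
\end{proof}

\section{The global theory}
\label{sec:global}

\subsection{The stratification by the number of factors}

We use the rigidity lemma \cite[Proposition 6.1]{MFK} in the following form: if $T$ and $V$ are proper connected reduced $k$-schemes, a morphism from $T \times V$ to a projective scheme that contracts one slice $\{t\} \times V$ factors through $T$.

\begin{lemma}
\label{lem:count}
Every stable variety over $k$ is a product $Z = Z_1 \times \dots \times Z_r$ of indecomposable stable varieties. Its splittings are exactly the $2^r$ splittings defined by the subsets of $\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
Existence follows from Proposition \ref{prop:product} by induction on the dimension. Fix $i$, and write $Z = X \times Y$ with $X = Z_i$. Given an operation $*$ on $Z$ satisfying \eqref{eq:band}, define
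\[ \Phi: X^2 \times Y^2 \to X, \qquad \Phi(x,x',y,y') = \pr_X\big((x,y) * (x',y')\big). \]
For $u \in Y^2(k)$, let $\phi_u(x) = \Phi(x,x,u)$. The locus where $\phi_u = \id$ is closed and contains the diagonal. It is also open, because $\phi_u$ is an automorphism on an open locus and $\Aut(X)$ is finite. Hence $\phi_u = \id$ for all $u$.

So $\Phi$ contracts $\{(x,x)\} \times Y^2$, and by rigidity it factors through an operation $X^2 \to X$. This operation inherits \eqref{eq:band}. As $X$ is indecomposable, it is one of the two projections. Doing this for each $i$ shows that $*$ comes from a subset of $\{1,\dots,r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $Z \to S$ be stable and put $\Sigma = \Split(Z/S)$. By Theorem \ref{thm:main} and Lemma \ref{lem:count}, the fiber of $\Sigma$ at a geometric point $s$ has length $2^{r(s)}$, where $r(s)$ is the number of indecomposable factors of $Z_s$. So $r$ is upper semicontinuous, and $\Mind$ is open.

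Let $S^{(r)} \subset S$ be the locally closed subscheme, defined by Fitting ideals, through which $T \to S$ factors exactly when $\Sigma_T$ is locally free of rank $2^r$ over $T$. We show that $S^{(r)}$ is the pullback of $[(\Mind)^r/\mathfrak{S}_r]$.

Suppose that $Z_T$ is a product of $r$ families in $\Mind(T)$. The subsets of $\{1,\dots,r\}$ give $2^r$ disjoint sections covering $\Sigma_T$. Sections of an unramified morphism are open immersions, so $\Sigma_T$ is the disjoint union of these sections. Hence $T$ maps to $S^{(r)}$, and any other such decomposition of $Z_T$ differs from the given one, locally on $T$, by a unique permutation.

Conversely, suppose that $T$ maps to $S^{(r)}$, so that $\Sigma_T$ is \'etale over $T$. Let $t$ be a geometric point with $Z_t = \prod Z_i$. Over an \'etale neighborhood of $t$, each projection $Z_t \to Z_i$ extends to a morphism $Z_T \to \cZ_i$ of stable families. The map $Z_T \to \prod \cZ_i$ is an isomorphism at $t$, hence near $t$. All geometric fibers of $Z_T$ have exactly $r$ factors, so each $\cZ_i$ lies in $\Mind$.

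Over $\Q$ the scheme $\Sigma$ is finite \'etale over $S$, so $S^{(r)}$ is open and closed.
\end{proof}

\subsection{Deformations over a valuation ring}

We need the local form of the Keel--Mori theorem (\cite[\S\S 3--5]{KM}; see also \cite[\S 6]{Rydh}). Let $\mathcal{H}$ be an algebraic stack of finite type over a noetherian ring, with quasi-finite separated diagonal. Then every point of $\mathcal{H}$ is in the image of a representable separated \'etale morphism $\mathcal{W} \to \mathcal{H}$, where $\mathcal{W}$ is the quotient of an affine scheme by a finite locally free groupoid. Moreover, the map $\mathcal{W} \to \Spec H^0(\mathcal{W},\cO)$ is bijective on isomorphism classes of geometric points.

\begin{proof}[Proof of Theorem \ref{thm:isogeny}]
Write $R_n = R/\pi^n$, and let $\Omega$ be an algebraic closure of the fraction field of $R$. For (1) we may assume, by symmetry, that $X$ is ordinary or that $H^0(Y,T_Y) = 0$.

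\emph{Step 1: the projection to $Y$ deforms on a finite \'etale cover.} If $X$ is ordinary, Lemma \ref{lem:kill} gives compatible objects $(\cY_n,\tau_n) \in \Def_Y^{\Pi_X}(R_n)$. If $H^0(Y,T_Y) = 0$, Lemma \ref{lem:obstruction} gives the same with trivial actions.

Each $\cY_n$ is a Koll\'ar family, by Lemma \ref{lem:compose}(2) applied to the smooth locus of the deformed projection. So for suitable $m$ the sheaves $\omega^{[m]}_{\cY_n/R_n}$ form a compatible system of ample line bundles. By Grothendieck's existence theorem, the $\cY_n$ come from a flat projective $R$-scheme $\cY$, and the $\tau_n$ from an action $\tau$ of $\Pi_X$ preserving the polarization.

The polarized automorphism scheme of $\cY$ is separated and of finite type over $R$, and its closed fiber is finite by Lemma \ref{lem:aut}. By semicontinuity of fiber dimension along the identity section, its generic fiber is finite too. Hence $P = \tau(\Pi_X)$ is finite. The open subgroups $\ker \tau_n$ decrease to the finite index subgroup $\ker \tau$, which is therefore open.

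The cover $X_P \times Y$ lifts to a finite \'etale cover $\cZ_P \to \cZ$. The deformed projections are invariant under $\ker \tau$, so they descend to $\cZ_P \otimes R_n$ for all $n$. They algebraize to a flat $P$-equivariant morphism $h: \cZ_P \to \cY$.

\emph{Step 2: $h$ is isotrivial over $\cY_\Omega$.} For $m$ sufficiently divisible, $L = \omega^{[m]}_{\cZ_P/R}$ is very ample without higher cohomology on all fibers of $h$. It defines a morphism
\[ \phi: \cY \to [\Hilb(\P^{N-1}_R)/\PGL_N]. \]
On the closed fiber $L$ is an exterior product, so $\phi|_Y$ factors through a $k$-point $\xi$. The stabilizer of $\xi$ is finite, because $X_P$ is stable. Let $\mathcal{H}$ be the open substack of points with finite stabilizer and the given Hilbert polynomial. Since $\cY$ is proper over $R$, the map $\phi$ lands in $\mathcal{H}$.

Choose $\mathcal{W} \to \mathcal{H}$ as above, together with a lift of $\xi$. Then $V = \cY \times_{\mathcal{H}} \mathcal{W}$ is a separated \'etale $\cY$-scheme of finite type with a section over $Y$. The image of this section is proper, and is open and closed in the closed fiber of $V$. By \cite[III, 5.5.1]{EGA}, it is the closed fiber of an open and closed subscheme $V' \subset V$ that is proper over $R$. The map $V' \to \cY$ is finite \'etale of degree $1$, so $\phi$ lifts to $\mathcal{W}$.

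As $H^0(\cY,\cO_{\cY}) = R$, the composite $\cY \to \Spec H^0(\mathcal{W},\cO)$ factors through $\Spec R$. Therefore all points of $\cY(\Omega)$ have isomorphic images in $\mathcal{W}$, and hence in $\mathcal{H}$.

\emph{Step 3: proof of (1).} Let $X'$ be the fiber of $h$ over a point of $\cY(\Omega)$, and let $G \subset \PGL_{N,\Omega}$ be its finite stabilizer. The scheme $\cY_\Omega$ is reduced, because $Y$ is. By Step 2, $\phi_\Omega$ factors through the locally closed substack $BG$ defined by the orbit of $X'$. So the scheme $Y'$ of polarized isomorphisms from $X'$ to the fibers of $h$ is a $G$-torsor over $\cY_\Omega$, and $(\cZ_P)_\Omega = (X' \times Y')/G$.

The group $P$ acts compatibly on $h$ and $L$. It therefore acts on $Y'$, commuting with $G$. Letting it act trivially on $X'$, we obtain
\[ \cZ_\Omega = (X' \times Y')/(G \times P). \]
The action is diagonal. It is free because $G$ acts freely on $Y'$ and $P$ acts freely on $\cZ_P$.

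\emph{Step 4: proof of (2) and (3).} Suppose that both factors are ordinary. Step 1 gives $\cX$ and $\cY$, with faithful actions of finite $p$-groups $Q$ and $P$ that are trivial on the closed fibers. Formula \eqref{eq:twist} holds over every $R_n$ with these groups, hence over $R$. The factors $\cX_P$ and $\cY_Q$ are stable by Lemma \ref{lem:compose} and Proposition \ref{prop:product}. This proves (2).

Now let $e < p-1$, and suppose that $g \in P$ has order $p$. We use Minkowski's argument. On the ring of a suitable affine open subset of the formal completion of $\cY$, write $g = 1 + \pi^a D$, where $a \geq 1$ and $D$ is an $R$-linear operator that is nonzero modulo $\pi$. Since $ap > e + a$, expanding $g^p = 1$ gives $p\pi^a D \equiv 0 \pmod{\pi^{e+a+1}}$. This contradicts flatness. So $P$ is trivial, and likewise $Q$, and $\cZ = \cX \times_R \cY$. The example in \S\ref{sec:mixed} has $e = p-1$ and two ordinary factors, which proves the last assertion.
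\end{proof}

\subsection{A smooth example in equal characteristic}
\label{sec:equal}

We turn to Theorem \ref{thm:examples}. Both examples use the following observation.

\begin{lemma}
\label{lem:criterion}
Let $\cZ$ be a stable family over a complete discrete valuation ring $R$ with residue field $k$. Suppose that its closed fiber is $X \times C$, where $C$ is a curve and $X$ is a surface with a nonzero vector field. If this splitting does not extend to $\cZ$, then the geometric generic fiber is indecomposable.
\end{lemma}

\begin{proof}
Stable curves have no vector fields \cite[Lemma 1.4]{DM}, so $X$ is indecomposable. By Lemma \ref{lem:count}, the closed fiber has four splittings. Being finite and unramified over $R$, the scheme $\Split(\cZ/R)$ is a disjoint union of four closed subschemes of $\Spec R$. By hypothesis, the two that correspond to nontrivial splittings miss the generic point.
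\end{proof}

Let $q \geq 4$ be a power of $p$, and put $n = q(q-1)$. Let $B$ be the smooth plane curve with affine equation $v^n - v = t_0^{n-1}$. The function $t_0$ is an \'etale coordinate on the affine part $B_0$. At the unique point $\infty$ outside $B_0$, the functions $a = v/t_0$ and $b = 1/t_0$ satisfy $a^n = b + ab^{n-1}$. So $a$ and $t_1 = a(b/a^n)^{n-2}$ are uniformizers, and
\begin{equation}
\label{eq:tango}
t_0 = r^q + w^n t_1, \qquad \text{where } r = a^{1-q} \text{ and } w = a^{n-3}.
\end{equation}
Choose an affine neighborhood $B_1$ of $\infty$ on which $t_1$ is an \'etale coordinate and $a$ has no other zero or pole. By \eqref{eq:tango}, the hypersurfaces
\[ y_i^q - t_i z_i^q = x_i^{q-1} z_i \quad \text{in } \P^2 \times B_i \qquad (i = 0,1) \]
glue via $(x_0 : y_0 : z_0) = (w^q x_1 : w^{q-1} y_1 + r z_1 : z_1)$. We obtain a projective surface $X \to B$ whose fibers are integral plane curves of degree $q$.

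The surface is smooth: differentiate with respect to $t_i$ where $z_i \neq 0$, and with respect to $z_i$ along the section $D = \{y_i = z_i = 0\}$. The substitutions
\[ y_0 \mapsto y_0 + \lambda x_0, \qquad y_1 \mapsto y_1 + \lambda w x_1 \qquad (\lambda^p = 0) \]
preserve the equations and the gluing. They define an action of $\alpha_p$ on $X$, generated by a nonzero vector field $\theta$.

We check that $K_X$ is ample. On the chart $z_i = 1$, the functions $x_i, y_i$ are \'etale coordinates and $dt_i = x_i^{q-2}dx_i$. Hence $dx_0 \wedge dy_0 = w^{2q-1} dx_1 \wedge dy_1$. If $F$ is the fiber over $\infty$, then $K_X \cdot F = q(q-3)$, so
\[ K_X = q(q-3)\, D + (2q-1)(n-3)\, F. \]
Adjunction gives $(K_X + D) \cdot D = \deg K_B = n(n-3)$, whence $D^2 = n-3 > 0$. Thus $D$ and $F$ are nef, and every curve has positive intersection with one of them. Since $K_X^2>0$, Nakai's criterion applies.

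Now let $R = k[[s]]$. By \eqref{eq:tango}, the equations
\[ u_0^p = s^p t_0, \qquad u_1^p = s^p w^n t_1, \qquad u_0 = u_1 + s\, r^{q/p} \]
define an $\alpha_p$-torsor $\mathcal{T} \to B_R$ that is trivial on the closed fiber. Put $\cZ = (X \times \mathcal{T})/\alpha_p$. It is smooth over $B_R$, being a form of $X \times B_R$ in the flat topology. Its closed fiber is $X \times B$, so it is a smooth canonically polarized family over $R$.

Modulo $s^2$, the torsor is trivialized over each $B_i$ by $u_i = 0$. The first order class of $\cZ$ is therefore $\pm\theta \otimes \beta \in N(X,B)$, where $\beta \in H^1(B,\cO_B)$ is the class of the cocycle $r^{q/p}$. This class is nonzero. Indeed, if $r^{q/p} = g_0 - g_1$ with $g_i$ regular on $B_i$, then $t_0 - g_0^p = w^n t_1 - g_1^p$ would be constant, although $dt_0 \neq 0$. So the splitting does not extend, and Lemma \ref{lem:criterion} gives the example over $k[[s]]$.

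\subsection{An example in mixed characteristic}
\label{sec:mixed}

Let $R = W(k)[\zeta_p]$, and choose a general form of degree $4p$ on $\P^2_k$. Its zero locus is smooth. On each standard affine chart its critical points are nondegenerate, because a degenerate critical point at a given place imposes three conditions on the form. Lift the form to $f$ over $R$, and let $\cX \to \P^2_R$ be the cyclic cover $z^p = f$, inside the total space of $\cO(4)$.

Over each affine chart, the function $z$ defines a flat morphism to $\A^1_R$ whose fibers are level curves of $f$. Near the closed fiber $X$ of $\cX$, this morphism is a family of nodal curves. By Lemma \ref{lem:compose}(1), $\cX$ is locally stable near $X$, and hence everywhere by properness. Its canonical sheaf is the pullback of $\cO(4p-7)$, so $\cX$ is stable. Its generic fiber is smooth.

The surface $X$ carries the vector field $z\partial_z$. It is ordinary, since $H^1(X,\cO_X) = \bigoplus_{i=0}^{p-1} H^1(\P^2,\cO(-4i)) = 0$. The group $\Z/p$ acts faithfully on $\cX$ by $z \mapsto \zeta_p z$, and this action is trivial on $X$.

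Let $C$ be a smooth ordinary curve of genus at least $2$ over $k$. Choose a connected \'etale $\Z/p$-cover of $C$, and lift it to a cover $\mathcal{C}' \to \mathcal{C}$ of smooth curves over $R$. By Lemma \ref{lem:compose}, the free quotient
\[ \cZ = (\cX \times_R \mathcal{C}')/(\Z/p) \]
is a stable family. Its closed fiber is $X \times C$, and its generic fiber is smooth.

Suppose that the splitting extended to $\cZ$. Pulling back its first projection to $\cX \times_R \mathcal{C}'$ would give a $\Z/p$-invariant deformation of the projection to $X$. By Lemma \ref{lem:obstruction}(1), over every $R/\pi^n$ this deformation is isomorphic to the projection to $\cX$. So $\Z/p$ would act trivially on $\cX$, which is false. Lemma \ref{lem:criterion} now completes the proof of Theorem \ref{thm:examples}. \qed

\end{document}
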